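# A short proof of the Betti number bound for gradient Ricci shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. He bounded the Betti numbers of a complete gradient Ricci shrinker under a growth condition on the Ricci curvature and a local lower bound on the Weitzenböck term. We give a short proof that uses no boundary value problem, Agmon estimate, Sobolev inequality, Moser iteration or heat kernel. Under the same hypotheses, it gives a bound that is independent of the entropy and polynomial in the local curvature bound. The method also gives a short proof of He's weighted Hodge theorem.

## 1. Introduction

Let $(M^n,g,f)$ be a complete connected gradient Ricci shrinker with scalar curvature $S$, normalized by
$$\operatorname{Ric}+\nabla^2f=\tfrac12g,\qquad S+|\nabla f|^2=f .$$
Its entropy is $\mu=\log\int(4\pi)^{-n/2}e^{-f}$. As in [He1], we take $M$ oriented. This loses nothing, since passing to the orientation cover does not decrease the Betti numbers $b_p(M)=\dim H^p_{dR}(M)$.

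All integrals and $L^2$ norms $\|\cdot\|$ use the unweighted Riemannian measure. Let $\mathcal R$ be the curvature term in the Weitzenböck formula, so that for compactly supported forms $v$,
$$\|dv\|^2+\|\delta v\|^2=\|\nabla v\|^2+\int\langle\mathcal Rv,v\rangle. \tag{1}$$
Let $\sigma_p$ be the sum of the $p$ largest eigenvalues of $\operatorname{Ric}$. For $\epsilon>0$ and $c\ge0$, consider the condition
$$\sigma_p\le\tfrac14S+\left(\tfrac14-\epsilon\right)f+c\quad\text{on }M. \tag{$A_p$}$$

### Known results

Estimates of the following kind for closed manifolds go back to P. Li [Li]. For shrinkers, the main theorem of [He1] is this.

**Theorem** (He [He1, Theorem 1.1]). *There is a constant $C_1(n,\epsilon,c)$ such that, if $(A_p)$ holds and $\mathcal R\ge-k$ on $p$-forms over $\{f<2C_1\}$, then*
$$b_p(M)\le C(n,\epsilon,c,k)\,e^{-2\mu/n}\binom np .$$

Later, He [He2, Corollary 1.5] obtained an entropy-free bound $C(n)\binom np(1+K)^{(n+\beta)/2}$, where $\beta\in[1,n]$ is a volume growth exponent. That result assumes $|\operatorname{Ric}|\le f/(5n)$ near infinity and a global lower bound $-K$ on the weighted Weitzenböck term, so it does not contain the theorem above. Its proof uses the Hodge theorem of [He1], a conformal change, Agmon estimates and heat kernel bounds. I know of no proof of the theorem above other than the original one.

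### What is new

Since $f\ge0$ (see (2) below), $(A_p)$ persists when $\epsilon$ decreases. So we assume throughout that $\epsilon\le\frac12$, and likewise that $k\ge0$. Put
$$L=\frac{n+4c}{2\epsilon}\ \ge 1 .$$

**Theorem 1.** *If $(A_p)$ holds and $\mathcal R\ge-k$ on $p$-forms over $\{f<4L\}$, then*
$$b_p(M)\le C(n,\epsilon,c)\,(1+k)^{n/2}\binom np .$$

Every shrinker has $e^\mu\le C(n)$, by (3) below and the volume bound $|B(o,r)|\le C(n)r^n$ of [HM, Lemma 2.2]. Hence Theorem 1 contains He's theorem, with $C_1=2L$.

The main contribution is the proof, which occupies Sections 2–4. It compares with the original as follows.

| Task | In [He1] | Here |
|---|---|---|
| Represent cohomology by harmonic forms | Weighted Hodge–Morrey–Friedrichs theory on sublevel sets, then an inverse limit | One orthogonal projection on $M$ |
| Localize the forms | An Agmon estimate with boundary terms | Markov's inequality |
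| Count them | Unique continuation, the Li–Wang Sobolev inequality [LW] (proved through Perelman's monotonicity), Moser iteration, Li's lemma | Volume comparison and integration along geodesics |

Two observations make this possible. First, the weight $e^{-f}$ can be made to decay as fast as we like without losing the positivity that $(A_p)$ provides. Any given cohomology classes then have $L^2$ representatives. Second, a space of forms with bounded energy can be counted by evaluating the forms at finitely many well-chosen points. No pointwise estimate is needed.

### Standard facts used

Besides (1) and interior elliptic regularity, the proof uses three facts.

**Shrinkers.** By [Ch], $S\ge0$. Hence
$$0\le S\le f,\qquad|\nabla f|^2\le f. \tag{2}$$
By [CZ], in the form of [HM, Lemma 2.1], $f$ has a minimum point $o$, and
$$\tfrac14\big(d(o,x)-5n\big)_+^2\le f(x)\le\tfrac14\big(d(o,x)+\sqrt{2n}\big)^2. \tag{3}$$
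In particular, $f$ is proper.

**Poincaré duality** [MT, Chapter 13]. On any oriented $n$-manifold, a closed $p$-form $\alpha$ is exact if $\int\alpha\wedge\zeta=0$ for every closed compactly supported $(n-p)$-form $\zeta$.

**Bishop–Gromov comparison.** Let $A(\rho,\theta)$ be the volume density in geodesic polar coordinates, and let $\kappa>0$. Along a minimizing radial geodesic on which $\operatorname{Ric}\ge-(n-1)\kappa^2$, the ratio $A(\rho,\theta)/\sinh^{n-1}(\kappa\rho)$ is nonincreasing. Consequently, if this Ricci bound holds on $B(z,\rho)$, then
$$|B(z,\rho)|\le e^{(n-1)\kappa\rho}(\rho/r)^n\,|B(z,r)|\qquad(0<r\le\rho).$$

### Credit for ideas

The deformed differential in Section 2 is Witten's [W]. He [He1] observed that $(A_p)$ makes the associated potential grow for the weight $e^{-f}$. Composing an exhaustion with a rapidly growing convex function is a device of Andreotti–Vesentini [AV] and Hörmander [Hö]; see [JLY] for a Riemannian version.

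Bounds like Lemma 3 are classically proved with Kato's inequality and heat kernels or Sobolev inequalities [Bé]. Our proof of it combines the Cheeger–Colding segment inequality [CC], Li's rotation of an orthonormal basis [Li], and the idea of imposing linear conditions on each ball of a cover, as in [CM, Kl].

## 2. Harmonic forms for rapidly decaying weights

For $h\in C^\infty(M)$, put
$$d_h=e^{-h}de^{h}=d+dh\wedge,\qquad\delta_h=\delta+\iota_{\nabla h},\qquad D_h=d_h+\delta_h .$$
Then $\delta_h$ is the formal adjoint of $d_h$, and $D_h$ is elliptic. For a $p$-form $u$ we have $|D_hu|^2=|d_hu|^2+|\delta_hu|^2$. Let $\mathcal K_h$ be the space of $L^2$ $p$-forms with $D_hu=0$. Its elements are smooth.

Call $h$ **admissible** if $h=\phi(f)$, where $\phi$ is smooth on $[0,\infty)$ and
$$\phi(t)=t/2\ \text{ for }t\le L,\qquad0\le\phi''\le2\epsilon\,(\phi')^2 .$$
Then $\phi'\ge\frac12$ and $h\ge f/2$.

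**Lemma 1.** *Let $T\ge L$.*

*(a) Given smooth forms $\alpha_1,\dots,\alpha_N$, there is an admissible $h$, equal to $f/2$ on $\{f\le T\}$, such that every $e^{-h}\alpha_i$ is in $L^2$.*

*(b) Given an integer $N\le b_p(M)$, there is an admissible $h$, equal to $f/2$ on $\{f\le T\}$, such that $\dim\mathcal K_h\ge N$.*

*Proof.* (a) In terms of $w=1/\phi'$, the condition on $\phi''$ reads $-2\epsilon\le w'\le0$. This allows $w$ to tend to zero arbitrarily fast.

Precisely, let $t_j=T+2j/\epsilon$ and take any sequence $2=w_0\ge w_1\ge\cdots>0$. Since $w_j-w_{j+1}<\epsilon(t_{j+1}-t_j)$, there is a smooth $w$ with $w=2$ on $[0,T]$, $w(t_j)=w_j$ and $-2\epsilon\le w'\le0$. Then $\phi(t)=\int_0^t1/w$ defines an admissible $h$, and $h\ge1/w_j$ on $\{f\ge t_{j+1}\}$. Choose the $w_j$, $j\ge1$, so small that
$$e^{-2/w_j}\int_{\{t_{j+1}\le f\le t_{j+2}\}}\sum_i|\alpha_i|^2\le2^{-j}.$$
This is possible because $f$ is proper. Summing over $j$ proves (a).

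(b) Let $Z$ be an $N$-dimensional space of smooth closed $p$-forms containing no nonzero exact form. Apply (a) to a basis of $Z$. For $\alpha\in Z$, let $u_\alpha$ be the component of $e^{-h}\alpha$ orthogonal to all forms $d_h\beta$, with $\beta$ smooth and compactly supported.

By this orthogonality, $\delta_hu_\alpha=0$ weakly. Also, $u_\alpha$ is an $L^2$ limit of forms $e^{-h}(\alpha-d\beta_j)$ with $\beta_j$ smooth, so $d_hu_\alpha=0$ weakly. Thus $u_\alpha\in\mathcal K_h$.

If $u_\alpha=0$, then $d\beta_j\to\alpha$ in $L^2_{\rm loc}$. By Stokes' theorem, $\int\alpha\wedge\zeta=0$ for every closed compactly supported $\zeta$. So $\alpha$ is exact, and hence zero. The linear map $\alpha\mapsto u_\alpha$ is therefore injective. ∎

Fix a smooth $\psi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$, has support in $(-\infty,2)$, and satisfies $|\psi'|\le2$. For $s>0$, put $\chi_s=\psi(f/s)$. This function has compact support in $\{f<2s\}$, and $|\nabla\chi_s|^2\le8/s$ by (2).

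The point of the next lemma is that its constants do not depend on $h$.

**Lemma 2.** *Assume $(A_p)$. Let $h$ be admissible, and let $u$ be a smooth $p$-form with $u,D_hu\in L^2$. Then for all $s>0$,*
$$\|(d+\delta)(\chi_su)\|^2+\frac\epsilon2\int(f-L)|\chi_su|^2\le\Big(\|D_hu\|+\sqrt{8/s}\,\|u\|\Big)^2. \tag{4}$$
*Consequently,*
$$\int f|u|^2\le L\|u\|^2+\frac2\epsilon\|D_hu\|^2. \tag{5}$$

*Proof.* In an orthonormal frame $e_i$ with coframe $\theta^i$, let $H=\sum_{i,j}\nabla^2h(e_i,e_j)\,\theta^i\wedge\iota_{e_j}$. Its eigenvalues on $p$-forms are the sums of $p$ of the eigenvalues of $\nabla^2h$. By Cartan's formula, the Lie derivative along $\nabla h$ is
$$\mathcal L=d\,\iota_{\nabla h}+\iota_{\nabla h}\,d=\nabla_{\nabla h}+H .$$
Hence $\mathcal L+\mathcal L^*=2H-\Delta h$, where $\Delta h=\operatorname{tr}\nabla^2h$. Expanding $D_h^2=d_h\delta_h+\delta_hd_h$ now gives Witten's identity
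$$D_h^2=(d+\delta)^2+W,\qquad W=|\nabla h|^2-\Delta h+2H. \tag{6}$$

Write $a=\phi'(f)$ and $a'=\phi''(f)$. Then
$$\nabla^2h=a\left(\tfrac12g-\operatorname{Ric}\right)+a'\,df\otimes df\ \ge\ -a\operatorname{Ric}.$$
So $H\ge-a\sigma_p$ and $\Delta h=a(\frac n2-S)+a'|\nabla f|^2$, and therefore
$$W\ge(a^2-a')|\nabla f|^2+a\left(S-2\sigma_p-\tfrac n2\right).$$
Admissibility and $(A_p)$ give, respectively,
$$a^2-a'\ge(1-2\epsilon)a^2\ge\left(\tfrac12-\epsilon\right)a,\qquad S-2\sigma_p\ge-\tfrac12|\nabla f|^2+2\epsilon f-2c .$$
Using $|\nabla f|^2\le f$ and $2c+\frac n2=\epsilon L$, we obtain
$$W\ge a\epsilon\left(2f-|\nabla f|^2-L\right)\ge a\epsilon(f-L)\ge\tfrac\epsilon2(f-L).$$
The last step holds because $a\ge\frac12$ everywhere and $a=\frac12$ where $f\le L$.

By (6) and integration by parts, the left side of (4) is therefore at most $\|D_h(\chi_su)\|^2$. Moreover,
$$D_h(\chi_su)=\chi_sD_hu+\big(d\chi_s\wedge u-\iota_{\nabla\chi_s}u\big),$$
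and the term in parentheses has pointwise norm $|\nabla\chi_s||u|$. This proves (4). To get (5), drop the first term of (4), let $s\to\infty$, and apply Fatou's lemma. ∎

## 3. Counting sections of bounded energy

**Lemma 3.** *Let $M^n$ be a complete manifold with $\operatorname{Ric}\ge-(n-1)\kappa^2$ on $B(o,6R)$, where $\kappa>0$ and $R\ge1$. Let $E$ be a Euclidean vector bundle of rank $m$ with a metric connection. Let $V$ be an $N$-dimensional space of smooth sections supported in $B(o,R)$. Suppose that $\Lambda\ge1$ and*
$$\|\nabla v\|^2\le\Lambda\|v\|^2\qquad\text{for all }v\in V .$$
*Then $N\le C(n,\kappa,R)\,m\,\Lambda^{n/2}$.*

*Proof.* All constants below depend only on $n,\kappa,R$. For an $L^2$-orthonormal basis $v_1,\dots,v_N$ of $V$, put
$$F=\sum_{i=1}^N|\nabla v_i|^2 .$$
This function does not depend on the choice of orthonormal basis, and $\int F\le\Lambda N$.

*Step 1: a cover.* Let $0<r\le1$, and take a maximal $r$-separated set $z_1,\dots,z_J$ in $B(o,R)$. The balls $B_j=B(z_j,r)$ cover $B(o,R)$, and the balls $\frac12B_j$ are disjoint.

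Since $\frac12B_j\subset B(o,2R)\subset B(z_j,3R)$, volume comparison gives $J\le Cr^{-n}$. If $x\in2B_j$, then $\frac12B_j\subset B(x,3r)\subset5B_j$. So volume comparison also shows that each point lies in at most $C$ of the balls $2B_j$.

*Step 2: a good point in each ball.* For $x,y\in B_j$ with $y$ outside the cut locus of $x$ (a null set), let $\gamma_{xy}:[0,1]\to2B_j$ be the minimizing geodesic from $x$ to $y$.

Fix $x$ and $t\in[\frac12,1]$. In polar coordinates at $x$, the map $y\mapsto\gamma_{xy}(t)$ is $(\rho,\theta)\mapsto(t\rho,\theta)$. It is injective. Since $\rho\le2$, its Jacobian satisfies
$$t\,\frac{A(t\rho,\theta)}{A(\rho,\theta)}\ge(2\cosh\kappa)^{-n}.$$
Hence $\int_{B_j}F(\gamma_{xy}(t))\,dy\le C\int_{2B_j}F$. Integrate over $x$ and $t$, and treat $t\le\frac12$ by the symmetry $\gamma_{xy}(t)=\gamma_{yx}(1-t)$. This gives the segment inequality
$$\int_{B_j}\int_{B_j}\int_0^1F(\gamma_{xy}(t))\,dt\,dy\,dx\le C\,|B_j|\int_{2B_j}F .$$
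So there is a point $x_j\in B_j$ with
$$\int_{B_j}\int_0^1F(\gamma_{x_jy}(t))\,dt\,dy\le C\int_{2B_j}F. \tag{7}$$

*Step 3: few sections vanish at all these points.* The sections in $V$ that vanish at $x_1,\dots,x_J$ form a subspace of dimension $N_0\ge N-mJ$. Choose the orthonormal basis so that $v_1,\dots,v_{N_0}$ span this subspace. This does not change $F$.

The geodesic $\gamma_{x_jy}$ has length at most $2r$. Apply the fundamental theorem of calculus in a parallel orthonormal frame along it, and then the Cauchy–Schwarz inequality. For almost every $y\in B_j$ we get
$$\sum_{i\le N_0}|v_i(y)|^2\le4r^2\int_0^1F(\gamma_{x_jy}(t))\,dt .$$
Integrate over $B_j$, sum over $j$, and use (7) and the bounded overlap:
$$N-mJ\le N_0=\int\sum_{i\le N_0}|v_i|^2\le Cr^2\sum_j\int_{2B_j}F\le C_*r^2\Lambda N .$$
Here $C_*\ge1$ does not depend on $r$. Taking $r=(2C_*\Lambda)^{-1/2}$ gives $N\le2mJ\le Cm\Lambda^{n/2}$. ∎

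## 4. Proof of Theorem 1

Since $b_0,b_n\le1$, we may assume $1\le p\le n-1$. Let $N\le b_p(M)$ be a nonnegative integer. By Lemma 1(b), there are an admissible $h$ and an $N$-dimensional subspace $U\subset\mathcal K_h$.

For $u\in U$, (5) gives $\int f|u|^2\le L\|u\|^2$. By Markov's inequality, at least half of $\int|u|^2$ comes from $\{f\le2L\}$. So $v=\chi_{2L}u$ satisfies
$$\|u\|^2\le2\|v\|^2 .$$
In particular, $V=\chi_{2L}U$ has dimension $N$. Each $v\in V$ is supported in $\{f<4L\}$, where $\mathcal R\ge-k$. By (1) and (4),
$$\|\nabla v\|^2\le\left(k+\frac{\epsilon L}2+\frac4L\right)\|u\|^2\le\Lambda\|v\|^2,\qquad\Lambda=2k+\epsilon L+8 .$$

It remains to check the geometric hypotheses of Lemma 3. By (3), $\{f<4L\}\subset B(o,R)$ with $R=5n+4\sqrt L$. By $(A_p)$ and (2), $\sigma_p\le f/2+c$. The average $\sigma_q/q$ is nonincreasing in $q$, so the least eigenvalue of $\operatorname{Ric}$ is
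$$S-\sigma_{n-1}\ge-\frac{n-1}p\,\sigma_p\ge-(n-1)\left(\frac f2+c\right).$$
By the upper bound in (3), it follows that $\operatorname{Ric}\ge-(n-1)\kappa^2$ on $B(o,6R)$, with $\kappa=\kappa(n,\epsilon,c)$.

Lemma 3, applied to the bundle of $p$-forms, now gives
$$N\le C(n,\epsilon,c)\,(1+k)^{n/2}\binom np .$$
Since $N\le b_p(M)$ was arbitrary, $b_p(M)$ is finite and satisfies the same bound. ∎

## 5. Supplement: the weighted Hodge theorem

This section is not needed for Theorem 1. Let $\mathcal H_f^p$ be the space of $p$-forms $\omega\in L^2(e^{-f}dv)$ with $d\omega=0$ and $(\delta+\iota_{\nabla f})\omega=0$. Equivalently, $\mathcal H_f^p=e^{f/2}\mathcal K_{f/2}$.

**Theorem 2.** *Assume $(A_p)$ and, if $p\ge1$, also $(A_{p-1})$. Then $\omega\mapsto[\omega]$ is an isomorphism $\mathcal H_f^p\to H^p_{dR}(M)$.*

He [He1, Theorem 1.4] obtains $\mathcal H_f^p\cong H^p_{dR}(M)$ when $|\operatorname{Ric}|\le f/(5n)$ outside a compact set. That hypothesis implies $(A_q)$ for every $q$, with $\epsilon=\frac1{20}$ and some $c$.

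*Proof.* We use the following compactness property.

**(C)** *If $h_j$ are admissible and $u_j$ are smooth forms of degree $p$ or $p-1$ with $\|u_j\|+\|D_{h_j}u_j\|$ bounded, then a subsequence of $u_j$ converges in $L^2$.*

Indeed, $\mathcal R$ is bounded on each compact set, so (1) and (4) bound $u_j$ in $W^{1,2}_{\rm loc}$. By (5), $\int_{\{f>s\}}|u_j|^2\le C/s$ uniformly in $j$. Rellich's theorem gives (C). Taking $h_j=f/2$ shows that $\mathcal K_{f/2}$ is finite-dimensional.

*The inequality $\dim\mathcal H^p_f\ge b_p(M)$.* Let $N\le b_p(M)$ be an integer. Lemma 1(b) gives admissible $h_j$, equal to $f/2$ on $\{f\le j\}$, and $N$ orthonormal elements of $\mathcal K_{h_j}$. By (C), these converge along a subsequence to $N$ orthonormal elements of $\mathcal K_{f/2}$. It therefore suffices to prove injectivity, which is trivial for $p=0$.

*Injectivity.* Suppose $\omega=d\eta\in\mathcal H^p_f$ with $\eta$ smooth, and put $u=e^{-f/2}\omega$. By Lemma 1(a), choose admissible $h_j$, equal to $f/2$ on $\{f\le j\}$, with $e^{-h_j}\eta\in L^2$. Let $v_j$ be the component of $e^{-h_j}\eta$ orthogonal to all weakly $d_{h_j}$-closed $L^2$ forms. Then
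$$d_{h_j}v_j=e^{-h_j}\omega,\qquad\delta_{h_j}v_j=0 .$$
So $v_j$ is smooth, and $\|D_{h_j}v_j\|\le\|u\|$ because $h_j\ge f/2$.

Suppose $\|v_j\|\to\infty$ along a subsequence. By (C), we may assume $v_j/\|v_j\|\to v$ in $L^2$, with $\|v\|=1$ and $d_{f/2}v=0$. The form $e^{f/2-h_j}v$ is in $L^2$ and is $d_{h_j}$-closed, so it is orthogonal to $v_j/\|v_j\|$. It also tends to $v$ by dominated convergence. Thus $\|v\|^2=0$, a contradiction.

Hence $v_j$ is bounded, and (C) gives a limit $v\in L^2$ with $d_{f/2}v=u$. Since $\delta_{f/2}u=0$,
$$\int\langle d_{f/2}v,\chi_su\rangle=-\int\langle v,\iota_{\nabla\chi_s}u\rangle\longrightarrow0\qquad(s\to\infty). \tag{8}$$
The left side tends to $\|u\|^2$, so $\omega=0$. ∎

Equation (8) holds for every $u\in\mathcal K_{f/2}$ and every $v$ with $v,d_{f/2}v\in L^2$. So in $L^2(e^{-f}dv)$, the space $\mathcal H_f^p$ is the orthogonal complement of $\operatorname{im}d$ in $\ker d$. This is its standard identification with reduced weighted $L^2$ cohomology, which is the remaining assertion of [He1, Theorem 1.4].

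## References

[AV] A. Andreotti and E. Vesentini, *Carleman estimates for the Laplace–Beltrami equation on complex manifolds*, Publ. Math. IHÉS 25 (1965), 81–130.

[Bé] P. Bérard, *From vanishing theorems to estimating theorems: the Bochner technique revisited*, Bull. Amer. Math. Soc. 19 (1988), 371–406.

[CC] J. Cheeger and T. H. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996), 189–237.

[Ch] B.-L. Chen, *Strong uniqueness of the Ricci flow*, J. Differential Geom. 82 (2009), 363–382.

[CM] T. H. Colding and W. P. Minicozzi II, *Harmonic functions on manifolds*, Ann. of Math. 146 (1997), 725–747.

[CZ] H.-D. Cao and D. Zhou, *On complete gradient shrinking Ricci solitons*, J. Differential Geom. 85 (2010), 175–185.

[He1] F. He, *Topology of gradient Ricci shrinkers via weighted $L^2$ cohomology*, arXiv:2605.04476 (2026).

[He2] F. He, *Spectral bounds for $f$-Laplace-type operators with applications to Betti numbers on gradient Ricci shrinkers*, arXiv:2607.21959 (2026).

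[HM] R. Haslhofer and R. Müller, *A compactness theorem for complete Ricci shrinkers*, Geom. Funct. Anal. 21 (2011), 1091–1116.

[Hö] L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965), 89–152.

[JLY] Q. Ji, X. Liu and G. Yu, *$L^2$-estimates on $p$-convex Riemannian manifolds*, arXiv:1305.3370 (2013).

[Kl] B. Kleiner, *A new proof of Gromov's theorem on groups of polynomial growth*, J. Amer. Math. Soc. 23 (2010), 815–829.

[Li] P. Li, *On the Sobolev constant and the $p$-spectrum of a compact Riemannian manifold*, Ann. Sci. École Norm. Sup. 13 (1980), 451–468.

[LW] Y. Li and B. Wang, *Heat kernel on Ricci shrinkers*, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 194.

[MT] I. Madsen and J. Tornehave, *From Calculus to Cohomology*, Cambridge University Press, 1997.

[W] E. Witten, *Supersymmetry and Morse theory*, J. Differential Geom. 17 (1982), 661–692.
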